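# Short proofs for two-rowed forbidden configurations in ternary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peaslee, Sali and Yan proved an asymptotic theorem and an exact theorem on two-rowed forbidden configurations in ternary matrices. We give short, self-contained proofs of both. The first rests on one direct count and gains an explicit error term. The second rests on one average and holds under a weaker hypothesis.

## 1. Known results and what is new

Identify a simple $m$-rowed 3-matrix with its set of columns $A\subseteq\{0,1,2\}^m$. It *avoids* $F$ if no submatrix is a row and column permutation of $F$. Let $\operatorname{forb}(m,3,F)$ be the largest size of such an $A$.

Let $p\ge2$. For $0\le q\le p$, let $F_q=F(p-q,p,p,p-q)$ be the two-rowed matrix with $p$ copies of each of the columns $01,10$ and $p-q$ copies of each of $00,11$. Thus $F_0=p\cdot K_2$ and $F_p=p\cdot I_2$. Put

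$$r=\lceil\log_2(p-1)\rceil,\qquad h=\lfloor r/2\rfloor+1,$$

$$N_r=\binom{\lfloor r/2\rfloor+1}{2}+\binom{\lceil r/2\rceil+1}{2}=h(r+1-h),$$

$$S=\sum_{X\subseteq[m]}(|X|+1)=2^m+m2^{m-1},\qquad \Phi=S+(p-1)\binom m2 .$$

Note that $N_r\ge r$ and $r+1\le 2h\le r+2$.

### Known results

Dillon and Sali [DS] proved that $\operatorname{forb}(m,3,p\cdot K_2)=\Phi$ for $m\ge r+2$. Peaslee, Sali and Yan [PSY] proved two main theorems.

1. **Proposition 1.4 and Theorem 1.5 of [PSY].** For $m\ge2r+2$, the difference $g_p=\operatorname{forb}(m,3,p\cdot K_2)-\operatorname{forb}(m,3,p\cdot I_2)$ is independent of $m$, and $g_p\sim\frac12p(\log_2p)^2$.

2. **Theorem 1.6 of [PSY].** For $m\ge2N_r+2$ and $0\le q\le p-1$, we have $\operatorname{forb}(m,3,F_q)=\Phi-qN_r$ if either
   - (i) $p\ge2^{r-1}+2q+1$, or
   - (ii) $p\le2^{r-1}+2q$, $\ qN_r\le2^{r-3}$ and $2q\le h(p-1-2^{r-1})$.

The proofs in [PSY] are the only earlier ones I know. I have not been able to search the literature.

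### Results proved here

**Theorem A.** For $m\ge2r+2$, the difference $g_p$ is independent of $m$, and for every integer $0\le s\le r$,

$$(p-1)\binom{s+1}2-s^32^s\ \le\ g_p\ \le\ (p-1)\binom{r+1}2 .$$

Consequently $g_p=\frac12p(\log_2p)^2+O(p\log p\,\log\log p)$.

**Theorem B.** Let $m\ge2N_r+2$ and $0\le q\le p-1$, and suppose that

$$2q\le h(p-1-2^{r-1})\qquad\text{and}\qquad 2qr\le h(p-2).\tag{H}$$

Then $\operatorname{forb}(m,3,F_q)=\operatorname{forb}(m,3,p\cdot K_2)-qN_r$. Each of (i) and (ii) implies (H).

Condition (H) is strictly weaker than "(i) or (ii)". For example, it also covers $p=6$, $q=1$.

### What is simpler

For Theorem A, [PSY] classify columns by their number of marks (defined below), bound each class using the divisor function, combine the classes in a weighted inequality, and take two limits. We instead lower the cutoff from $r$ to $s$. So few exceptional columns then remain that we can count them all.

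For Theorem B, [PSY] locate the non-edges by a case analysis. They then study an optimization problem on a triangular array, using two separate inductions and different arguments for (i) and (ii). We replace the case analysis by two observations about $\{0,1\}^3$, and the whole optimization problem by an average over an $h\times h$ square.

The framework of marks, the counting by support to force transitivity, and the constructions come from [DS] and [PSY]. The parameters $a_i,b_j$ and the factor $\frac12$ in Section 4 also appear in [PSY]. The encoding in Section 3 is related to their Lemma 2.5, whose proof they credit to a referee. No result of either paper is assumed.

## 2. Marks

A *rule* assigns a pattern from $\{00,01,10,11\}$ to each pair of rows. Write $i\to j$ if the pattern of $\{i,j\}$ has $0$ in row $i$ and $1$ in row $j$. Such a pair has *capacity* $p-1$. A pair with pattern $00$ or $11$ is a *non-edge* and has capacity $p-1-q$.

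A column has a *mark* at a pair if it shows that pair's pattern. It is *private* to the pair if this is its only mark.

By definition of $F_q$, a matrix $A$ avoids $F_q$ if and only if, for some rule, the number of marks at each pair is at most its capacity. We call this a *rule for $A$*. If $q=p$, such a rule has no non-edges.

Call $\Phi-|A|$ the *loss* of $A$. Given a rule and $X\subseteq[m]$, let $u(X)$ be the number of unmarked vectors in $\{0,1\}^X$. Grouping columns by the set of rows not containing $2$ shows that $\{0,1,2\}^m$ has exactly $\sum_Xu(X)$ unmarked columns.

**Lemma 1.** Every rule has at most $S$ unmarked columns. If it is a rule for $A$, then the loss of $A$ is nonnegative, and is at least $(4-u(T))2^{m-3}$ for every set $T$ of three rows.

*Proof.* We use the standard induction step of the Sauer–Shelah lemma. For $k\notin X$, at most one vector on $X$ has two unmarked extensions to $X\cup\{k\}$. Indeed, if two such vectors differed in row $i$, their extensions would show all four patterns on $\{i,k\}$. Hence $u(X\cup\{k\})\le u(X)+1$.

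It follows that $u(X)\le|X|+1$ for every $X$, and that $u(X)\le|X|+1-(4-u(T))$ for the $2^{m-3}$ sets $X\supseteq T$. Sum over $X$, and note that $A$ has at most $(p-1)\binom m2$ marked columns. ∎

Let $L$ be an initial segment and $R$ a final segment of $[m]$, disjoint and possibly empty. The *block rule* assigns $00$ to pairs inside $L$, $11$ to pairs inside $R$, and $01$ to all other pairs $i<j$.

**Lemma 2.** Every block rule has exactly $S$ unmarked columns. If $m\ge r+2$ and $0\le q\le p-1$, then $\operatorname{forb}(m,3,F_q)\ge\Phi-qN_r$.

*Proof.* Fix $X$ and put $n=|X|$, $a=|X\cap L|$, $b=|X\cap R|$. The following $n+1$ distinct vectors on $X$ are unmarked:

- the vectors $1^k0^{n-k}$ with $a\le k\le n-b$;
- the $a$ vectors obtained from $1^a0^{n-a}$ by changing one $1$ to $0$;
- the $b$ vectors obtained from $1^{n-b}0^b$ by changing one $0$ to $1$.

With Lemma 1, this proves the first claim.

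Now take $|L|=\lfloor r/2\rfloor+1$ and $|R|=\lceil r/2\rceil+1$, so that there are $N_r$ non-edges. A $1$ in $L$ or a $0$ in $R$ is never part of a mark. Given a pair, put its pattern on it, put $1$ or $2$ in the other rows of $L$, put $0$ or $2$ in the other rows of $R$, and put $2$ elsewhere. This gives at least $2^{|L|+|R|-2}=2^r\ge p-1$ private columns.

Take all unmarked columns, and fill each pair to capacity with private columns. The resulting matrix avoids $F_q$ and has $\Phi-qN_r$ columns. ∎

With $q=0$, the two lemmas give $\operatorname{forb}(m,3,p\cdot K_2)=\Phi$ for $m\ge r+2$. Both theorems are therefore statements about the minimum loss.

## 3. Proof of Theorem A

Here $q=p$. The *standard rule* assigns $01$ to every pair $i<j$. It is the block rule with $L=R=\emptyset$. The *margin* of a pair $i<j$ is $(i-1)+(m-j)$. For $0\le s\le r$, exactly $\binom{s+1}2$ pairs have margin less than $s$.

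**Upper bound.** Under the standard rule, a pair $i<j$ of margin $f$ has the $2^f$ private columns

$$\{1,2\}^{i-1}\ 0\ 2\cdots2\ 1\ \{0,2\}^{m-j}.$$

Let $A_0$ consist of all unmarked columns and $p-1$ private columns for each pair of margin at least $r$. It avoids $p\cdot I_2$ and has loss $(p-1)\binom{r+1}2$.

**Lower bound.** Let $A$ be a largest matrix avoiding $p\cdot I_2$. Its loss is at most

$$(p-1)\binom{r+1}2<4^r\le2^{m-2}.$$

A rule for $A$ is a tournament. A cyclic triangle $T$ would leave only $000$ and $111$ unmarked, so $u(T)=2$, contradicting Lemma 1. The tournament is therefore transitive, and after renumbering the rows the rule is standard.

Let $W_s$ be the set of marked columns in $\{0,1,2\}^m$ all of whose marks have margin less than $s$. Every column of $A$ is unmarked, or lies in $W_s$, or has a mark at one of the $\binom m2-\binom{s+1}2$ pairs of margin at least $s$. Hence

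$$\Phi-|A|\ \ge\ (p-1)\binom{s+1}2-|A\cap W_s|.\tag{1}$$

Every mark of a column $v\in W_s$ joins one of the first $s$ rows to one of the last $s$ rows, and these two sets of rows are disjoint. Choose a mark $i<j$ with $j-i$ least. All entries between its ends equal $2$, so

$$v=x\ 0\ 2\cdots2\ 1\ y,\tag{2}$$

where $x$ and $y$ are unmarked words of total length $f<s$.

Given $f$, there are at most $s$ choices for the two lengths, and $2^f$ choices for the positions of the $2$s in $x$ and $y$. The other entries of each word read $1\cdots10\cdots0$, which leaves at most $s^2$ choices. Thus

$$|W_s|\le\sum_{f<s}s^32^f\le s^32^s,$$

and (1) gives the lower bound.

**Independence of $m$.** Let $\nu$ be the largest size of a subset of $W_r$ with at most $p-1$ marks at each pair. By (1), the minimum loss is at least $(p-1)\binom{r+1}2-\nu$. Adding such a subset to $A_0$ attains this value.

By (2), every column of $W_r$ has $2$ in rows $r+1,\dots,m-r$. Changing the number of these middle rows preserves the marks and their margins, and gives a bijection between the sets $W_r$ for different $m$. So $\nu$, and hence $g_p$, is independent of $m$.

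**Asymptotics.** For large $p$, take $s=r-\lceil2\log_2r\rceil$. Then $s^32^s\le r2^r<2pr$, so both bounds equal $\frac12pr^2+O(pr\log r)$. Since $r=\log_2p+O(1)$, the theorem follows. ∎

## 4. Proof of Theorem B

By Lemma 2, it suffices to show that every $A$ avoiding $F_q$ has loss at least $qN_r$. Suppose that $A$ has smaller loss. Fix a rule for $A$, with $N$ non-edges. Summing capacities shows that the loss is at least $qN$, so $N<N_r$. In particular, $r\ge1$.

**Step 1: triples.** Since $qN_r\le2^rN_r\le2^{2N_r-1}\le2^{m-3}$, Lemma 1 gives $u(T)=4$ for every triple $T=\{i,j,k\}$. This has two consequences.

**(a)** *If $i\to j\to k$, then $i\to k$.*

The two given patterns leave only $000,100,110,111$ on $(i,j,k)$, so all four are unmarked. They show $00,10,11$ on $(i,k)$, so the pattern there is $01$.

**(b)** *The columns private to $\{i,j\}$ take at most two values in row $k$.*

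The pairs $\{i,k\}$ and $\{j,k\}$ together mark at least three vectors of $\{0,1\}^T$. Only four vectors are marked in all, so one of the two marked at $\{i,j\}$ has a second mark. Its value in row $k$ is excluded.

**Step 2: a square of pairs.** By (a), we may renumber the rows so that $i\to j$ implies $i<j$. Let $I$ be the first $h$ rows and $J$ the last $h$ rows. The number of rows between them is

$$m-2h\ge2N_r-r\ge N_r>N.$$

So for any $i\in I$ and $j\in J$, one of these rows $k$ forms a non-edge with neither $i$ nor $j$. Then $i\to k\to j$, and hence $i\to j$.

For $i\in I$, let $a_i$ count the non-edges $\{i,k\}$ with $k>i$. For $j\in J$, let $b_j$ count the non-edges $\{k,j\}$ with $k<j$. No non-edge joins $I$ to $J$, so $\sum a_i+\sum b_j\le N$. Put

$$f_{ij}=(i-1)+(m-j)+a_i+b_j .$$

A column private to $\{i,j\}$ has $2$ in every row $k$ with $i\to k\to j$. Apart from $i$ and $j$, at most $f_{ij}$ rows remain. By (b), the pair has at most $2^{f_{ij}}$ private columns.

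The average of $f_{ij}$ over $I\times J$ is at most $h-1+N/h$. Since $N_r=h(r+1-h)$, this gives

$$\sum_{i\in I,\ j\in J}(r-f_{ij})\ \ge\ h(N_r-N).\tag{3}$$

**Step 3: counting.** Let each marked column of $A$ divide a unit of weight equally among its marks. Every pair receives at most its capacity. We claim that the weight $w_{ij}$ received by $(i,j)\in I\times J$ satisfies

$$w_{ij}\ \le\ p-1-\frac qh(r-f),\qquad\text{where } f=f_{ij}.\tag{4}$$

This is clear if $f\ge r$. Otherwise $0\le f\le r-1$. At most $p-1$ columns contribute to $w_{ij}$. At most $2^f$ of them are private, and each of the others contributes at most $\frac12$. Therefore

$$w_{ij}\ \le\ \frac{p-1+2^f}{2}\ \le\ p-1-\frac qh(r-f).$$

For the last inequality, the cases $f=r-1$ and $f=0$ are exactly the two conditions in (H). The cases between them follow from the convexity of $2^f$.

Sum the weights over all pairs. By (3) and (4), the number of marked columns of $A$ is at most

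$$(p-1)\binom m2-qN-q(N_r-N)=(p-1)\binom m2-qN_r .$$

There are at most $S$ unmarked columns, so the loss is at least $qN_r$. This contradiction proves the formula.

**Each of (i) and (ii) implies (H).** The first inequality of (H) is immediate in both cases. The second is trivial if $r=0$, so let $r\ge1$.

Under (i) we have $2q\le p-1-2^{r-1}\le(p-1)/2$, and under (ii) we have $q\le2^{r-3}$. In either case $4q\le p-1$. Also $p-1>2^{r-1}\ge r$, so $p-2\ge r$. Hence

$$4qr\le(p-1)r\le(r+1)(p-2)\le2h(p-2),$$

which is the second inequality of (H). ∎
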